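\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\renewcommand{\AA}{\mathbf{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\upi}{\underline{\pi}}
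\newcommand{\usi}{\underline{\sigma}}
\newcommand{\uPi}{\underline{\Pi}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Iw}{Iw}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\title{Four-variable $p$-adic $L$-functions for Coleman families on $\GSp_4\times\GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach two four-variable $p$-adic $L$-functions to a pair of Coleman families on $\GSp_4$ and $\GL_2$, one for each of the critical regions $(A)$ and $(D)$. They are analytic on the whole parameter space. For weights outside finitely many walls, they interpolate all the primitive critical values and all their twists of $p$-power conductor. With the work of Graham and Rockwood on region $(F)$, this gives the three functions predicted by Loeffler and Rivero. The construction uses families of Eisenstein classes in the Betti cohomology of $\GL_3$ and $\GL_5$.
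\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a globally generic cuspidal representation $\pi$ of $\GSp_4/\QQ$ of weight $(k_1,k_2)$, where $k_1\ge k_2\ge3$, and the representation $\sigma$ of $\GL_2/\QQ$ generated by a newform of weight $\ell$. We normalise their degree 8 $L$-function so that its functional equation exchanges $s$ and $k_1+k_2+\ell-3-s$. An integer $j$ is then critical in one of three situations:
\begin{align*}
(A)\qquad & k_1+k_2-2\le j\le \ell-1,\\
(D)\qquad & \max(k_1,\ell)\le j\le\min(k_2+\ell-3,\,k_1+k_2-3),\\
(F)\qquad & k_2+\ell-2\le j\le k_1-1.
\end{align*}

Fix an odd prime $p$ and an isomorphism $\CC\cong\overline{\QQ}_p$, and let $\cW$ be the rigid space of characters of $\ZZ_p^\times$. Let $\upi$ and $\usi$ be Coleman families over closed polydiscs $U\subset\cW^2$ and $U'\subset\cW$. Loeffler and Rivero \cite[\S1]{LR} conjecture that each region has its own $p$-adic $L$-function in $\cO(U\times U'\times\cW)$. Their main theorem gives a three-variable function for one edge of region $(D)$, namely $j=k_2+\ell-3$ with $\ell\le k_1$. It is imprimitive: its interpolation formula contains a product $Z_S$ of local zeta integrals at the bad primes.

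In this paper we construct the full four-variable function for region $(D)$, with no factor $Z_S$. We also construct the function for region $(A)$.

\subsection*{The main result}

We assume that $\upi$ is of general type. (In the Yoshida case the $L$-function is a product of two Rankin--Selberg $L$-functions of modular forms, for which see \cite{GPR}.) The tame levels, central characters and slopes are arbitrary. The statement involves the following objects.

\begin{itemize}
\item The Hecke parameters $\alpha,\beta,\gamma,\delta$ and $\fa,\fb$ at $p$ of the specialisations $\pi_P$ and $\sigma_Q$, in the order given by the families. Thus $\alpha$, $\alpha\beta/p^{k_2-2}$ and $\fa$ vary analytically, and $\alpha\delta=\beta\gamma$. We put $d=\lfloor v_p(\fa)\rfloor+1$, which is constant on $U'$.

\item The \emph{nice} points. An integer point $P=(k_1,k_2)$ of $U$, with $k_1\ge k_2\ge 3$, is nice if it comes from a globally generic cuspidal $\pi_P$ of general type whose conductor is the tame level, and if $\alpha,\beta,\gamma,\delta$ are distinct with $v_p(\alpha)<k_2-2$ and $v_p(\alpha\beta)<k_1-1$. An integer point $Q=(\ell)$ of $U'$ is nice if it comes from a newform $\sigma_Q$ whose level is the tame level.

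\item The completed $L$-function $\Lambda(\pi_P\times\sigma_Q\times\chi^{-1},s)$, for $\chi$ a Dirichlet character of $p$-power conductor. All its Euler factors are included.

\item An Euler factor $\cE^\spadesuit$, for $\spadesuit\in\{(A),(D)\}$. Among the eight products $\varrho$ of a Hecke parameter of $\pi_P$ and one of $\sigma_Q$, single out
\[ I^{(A)}=\{\alpha\fa,\beta\fa,\gamma\fa,\delta\fa\},\qquad I^{(D)}=\{\alpha\fa,\beta\fa,\gamma\fa,\alpha\fb\}. \]
Writing $G(\chi)$ for the Gauss sum, we set
\[
\cE^\spadesuit(P,Q,j,\chi)=
\begin{cases}
\prod_{\varrho\in I^\spadesuit}(1-p^{j-1}/\varrho)\prod_{\varrho\notin I^\spadesuit}(1-\varrho/p^{j}) & \text{if $\chi=1$,}\\[1ex]
G(\chi)^4\prod_{\varrho\in I^\spadesuit}(p^{j-1}/\varrho)^{e} & \text{if $\chi$ has conductor $p^e>1$.}
\end{cases}
\]
\end{itemize}

We call $(P,Q,j)$ \emph{nice critical} for $\spadesuit$ if $P$ and $Q$ are nice, the inequalities $\spadesuit$ hold, and in addition
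\begin{align}
&k_2\ge\max(10,\,2d+2) &&\text{for $\spadesuit=(A)$,}\label{eq:condA}\\
&k_1\ge5,\quad k_2\ge4,\quad \ell\ge\max(5,\,2d+1),\quad k_2-1+d\le j\le k_1+\ell-2-d &&\text{for $\spadesuit=(D)$.}\label{eq:condD}
\end{align}
The condition on $j$ in \eqref{eq:condD} follows from $(D)$ as soon as $k_1-k_2+1\ge d$. In particular it is vacuous if $v_p(\fa)<1$.

\begin{theorem}\label{thm:main}
Let $\spadesuit\in\{(A),(D)\}$. There are a function $\cL^\spadesuit(\upi\times\usi)\in\cO(U\times U'\times\cW)$, and non-zero periods $\Omega_P^\spadesuit$ and $\Omega_Q^\spadesuit$ depending only on $P$ and on $Q$ respectively, such that
\[
\cL^\spadesuit(\upi\times\usi)(P,Q,j+\chi)=\cE^\spadesuit(P,Q,j,\chi)\cdot\frac{\Lambda(\pi_P\times\sigma_Q\times\chi^{-1},j)}{\Omega_P^\spadesuit\,\Omega_Q^\spadesuit}
\]
for every $(P,Q,j)$ which is nice critical for $\spadesuit$ and every $\chi$ of $p$-power conductor. This function is non-zero on each connected component. In region $(A)$, the map $P\mapsto1/\Omega_P^{(A)}$ is the restriction of an element of $\cO(U)$.
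\end{theorem}

The polydiscs are not shrunk, and the periods do not depend on the sign $(-1)^j\chi(-1)$. The proof does not use the Siegel threefold. Write $\Pi$ for the transfer of $\pi$ to $\GL_4$. There are four steps.
\begin{enumerate}
\item Enlarge $\sigma$ to an Eisenstein representation $\sigma\boxplus\Theta$ whose weights interlace those of $\Pi$. It lives on $\GL_3$ in region $(D)$, and on $\GL_5$ in region $(A)$.
\item Interpolate the Rankin--Selberg modular symbol of $\Pi$ and $\sigma\boxplus\Theta$. This gives an analytic function whose values are $L(\Pi\times\sigma)L(\Pi\times\Theta)$, multiplied by an unknown constant which normalises the Eisenstein class.
\item Pair the same Eisenstein class with families of CM type, and deduce that the unknown constant is a meromorphic function times a period of $\sigma$.
\item Remove $L(\Pi\times\Theta)$. The quotient does not depend on $\Theta$, and this forces its poles to be independent of the cyclotomic variable.
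\end{enumerate}

\begin{remark}
One would like the interpolation formula at every classical critical point, and we do not prove this. The inequalities involving $d$ ensure that the Eisenstein classes have small slope. The other inequalities supply non-zero auxiliary $L$-values. On its edge of region $(D)$, the theorem of \cite{LR} includes some weights which we exclude. Our periods combine a complex and a $p$-adic period, as in \cite{GR}, and we do not compare them with the coherent periods of \cite{LR}.
\end{remark}

\subsection*{Connection with other works}

For region $(F)$, Graham and Rockwood \cite[Thm.~A]{GR} have constructed a four-variable function for Coleman families, with a factor $Z_S$, extending \cite{LPSZ}. Our slope conditions on $\pi_P$ are the same as theirs. For region $(D)$, Z.~Liu \cite{Liu1,Liu2} has constructed a four-variable function for Hida families, using Furusawa's integral. The problems of adding the fourth variable to \cite{LR}, and of extending Liu's work to Coleman families, are raised in \cite[\S1]{GR}. We know of no published construction for region $(A)$.

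The modular symbols for $\GL_{n+1}\times\GL_n$ are those of Kazhdan--Mazur--Schmidt \cite{KMS} and Januszewski \cite{Jan}. The idea of inserting an Eisenstein class, so that the $L$-function factors, is due to Mahnkopf \cite{Mah}. It was used for the $p$-adic $L$-functions of $\GL_3$ in \cite{LW} and, at finite slope, in \cite{DR}. Auxiliary representations were used by S.-Y.~Chen \cite{Che} to cancel unknown periods in algebraicity theorems, and step (3) is a $p$-adic argument in the same spirit.

Our local computations rest on a formula of Li--Liu--Su--Sun \cite{LLSS}. Its use at infinity follows \cite{LLS,JLS}, and its use at $p$ follows \cite{LS}. The interpolation of branching laws by functions on an open orbit is as in \cite{BDGJW}. For the weights with $k_1=k_2$ we need a non-vanishing theorem of Radziwi\l\l{} and Yang \cite{RY}.

\section{Setup: refinements and families}

\subsection{Conventions}

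Rigid spaces are defined over a finite extension of $\QQ_p$, which we enlarge when necessary, and points are $\overline{\QQ}_p$-points. We let $\psi$ be the character of $\AA/\QQ$ with $\psi_\infty(x)=e^{2\pi\ii x}$.

Each $\kappa\in\cW$ extends uniquely to a character $\tilde\kappa$ of $\AA^\times/\QQ^\times\RR_{>0}$ unramified outside $p$. We call $\kappa$ \emph{arithmetic} if it has the form $j+\chi\colon x\mapsto x^j\chi(x)$. Then $\tilde\kappa$ is the $p$-adic avatar of a Hecke character, again denoted by $\kappa$, and $L(s,\tau\otimes\kappa)=L(s+j,\tau\otimes\chi^{-1})$.

In $\GL_n$ we have the diagonal torus $T_n$, the upper unipotent subgroup $N$ and the lower Borel subgroup $\Bb$. Put $\rho_i=\frac{n+1}2-i$ and $b_n=\lfloor n^2/4\rfloor$. Over a local field, $I(\nu)$ is the normalised induction of $\nu=(\nu_1,\dots,\nu_n)$ from $\Bb$, and
\[ W_f(g)=\int_Nf(ug)\psi^{-1}\Big(\sum_i u_{i,i+1}\Big)\,du \]
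is the Jacquet integral of $f\in I(\nu)$. For dominant $\lambda\in\ZZ^n$, we realise the representation $F_\lambda$ of highest weight $\lambda$ on the algebraic functions with $f(bg)=\lambda(b)f(g)$ for $b\in\Bb$.

\subsection{Refined representations}

\begin{definition}
A \emph{block} of degree $n\in\{1,2,4\}$ is a cuspidal automorphic representation $\tau$ of $\GL_n(\AA)$, together with a tuple $\nu$ such that $\tau_p\cong I(\nu)$. We require $\tau$ to be essentially tempered everywhere, and regular algebraic up to a twist by $|\cdot|^{1/2}$.
\end{definition}

The \emph{weights} of $\tau$ are the entries $w_1>\dots>w_n$ of its infinitesimal character, and we think of $\nu_i$ as attached to $w_i$. The \emph{gaps} are the differences $w_i-w_{i+1}$. The sum $s(\tau)=w_i+w_{n+1-i}$ does not depend on $i$, and $\tau\otimes|\cdot|^{-s(\tau)/2}$ is unitary.

An \emph{Eisenstein representation} of degree $n=2r-1\in\{3,5\}$ is a sum $\tau_1\boxplus\dots\boxplus\tau_r$ of blocks of degrees $2,\dots,2,1$ whose weights are nested. This means that there are integers $w_1>\dots>w_n$ such that $\tau_i$ has weights $w_i,w_{n+1-i}$. The sum denotes the representation induced from an upper parabolic, with the blocks arranged by decreasing $s(\tau_i)$. We number its characters $\nu_1,\dots,\nu_n$ like the weights.

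A block or Eisenstein representation is \emph{cohomological} if $\lambda=w-\rho$ lies in $\ZZ^n$. Two cohomological representations of degrees $n+1$ and $n$ \emph{interlace} if $w_i+w'_k>0$ exactly when $i+k\le n+1$. Putting $u_i=-w'_{n+1-i}$, this reads
\begin{equation}\label{eq:interlace}
w_1>u_1>w_2>\dots>u_n>w_{n+1}.
\end{equation}

\subsection{Modified $L$-values}

Let $\tau,\tau'$ be blocks of degrees $n,n'$ such that the numbers $m_{ik}=w_i+w'_k+\frac12$ are integers. The pair is \emph{critical} if, for all $i$ and $k$, exactly one of $w_i+w'_k$ and $w_{n+1-i}+w'_{n'+1-k}$ is positive. It is \emph{central} if $s(\tau)+s(\tau')=0$. For a critical pair we define
\[
L^*(\tau\times\tau')=\Bigg[L^{\{p,\infty\}}(s,\tau\times\tau')\prod_{w_i+w'_k>0}\frac{\Gamma(m_{ik})}{(2\pi\ii)^{m_{ik}}\,\gamma(s,\nu_i\nu'_k,\psi_p)}\Bigg]_{s=1/2}.
\]
The archimedean $L$-factor at $\frac12$ is the product of the numbers $2(2\pi)^{-m_{ik}}\Gamma(m_{ik})$. Hence, up to powers of $2$ and $\ii$, the value $L^*$ is the product of $\Lambda(\frac12,\tau\times\tau')$ and the value at $\frac12$ of
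\begin{equation}\label{eq:Ep}
L(s,\tau_p\times\tau'_p)^{-1}\prod_{w_i+w'_k>0}\gamma(s,\nu_i\nu'_k,\psi_p)^{-1}.
\end{equation}
Both are finite: \eqref{eq:Ep} is a Laurent polynomial in $p^{-s}$, and criticality prevents $\tau'$ from being a twist of $\tau^\vee$.

If two representations interlace, each pair of their blocks is critical. We extend $L^*$ to this case multiplicatively.

\begin{lemma}\label{lem:nonvan}
Let $(\tau,\tau')$ be a critical pair of blocks.
\begin{enumerate}
\item[(a)] If it is not central, or if its degrees are $2$ and $1$, then $L^*(\tau\times\tau'\otimes\chi)\ne0$ for all but finitely many $\chi\in\cW$ of finite order.
\item[(b)] If its degrees are $4$ and $1$, there is a Dirichlet character $\theta$, of conductor divisible by any prescribed integer, with $L^*(\tau\times\tau'\otimes\theta)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a twist which is ramified enough at $p$, the factor \eqref{eq:Ep} is a product of inverse $\varepsilon$-factors, so it is non-zero. In the unitary normalisation a non-central point has $s\ge1$ or $s\le0$, and $\Lambda$ has no zeros there \cite{JS,Sha}. The central value of a newform is non-zero for all but finitely many twists of $p$-power conductor \cite{Roh}. This proves (a).

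For (b), first twist by a character which is very ramified at $p$ and at the prescribed primes. If the pair is central, then apply \cite[Thm.~1]{RY}: a unitary cuspidal representation of $\GL_4(\AA)$ has non-zero central value after twisting by infinitely many Dirichlet characters of conductor prime to any given integer.
\end{proof}

\subsection{Families}\label{sec:families}

\begin{definition}\label{def:family}
A \emph{cuspidal family} $\tau$ of degree $n$ and tame level $M$, over a closed polydisc $X\subset\cW^m$, consists of:
\begin{itemize}
\item a continuous $n$-dimensional Galois pseudocharacter over $\cO(X)$, unramified outside $Mp$;
\item a continuous character $\mu\colon T_n(\QQ_p)\to\cO(X)^\times$;
\item an affine map $w\colon\ZZ^m\to\rho+\ZZ^n$, whose linear part takes some strictly decreasing value.
\end{itemize}
We evaluate $w$ at an arithmetic point through its integer part. Such a point $x$ is \emph{good} if there is a block $\tau_x$ of weight $w(x)=\lambda+\rho$ such that:
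\begin{enumerate}
\item[(a)] $\tau_x$ has conductor $M$ away from $p$, and the Galois representation at $x$ corresponds to $\tau_x\otimes|\cdot|^{(1-n)/2}$ at every prime $q\neq p$;
\item[(b)] $\mu_x=\lambda\cdot\nu|\cdot|^{-\rho}$, and the $\nu_i$ are distinct;
\item[(c)] for $1\le i<n$, the \emph{slope} $v_p(\mu_{x,1}(p)\cdots\mu_{x,i}(p))$ is less than $w_i-w_{i+1}$.
\end{enumerate}
We require that a good point exists. We also require that, for each good $x$, the points of $X\cap(x+\ZZ^m)$ with large enough gaps are good, outside a proper analytic subset.
\end{definition}

Lattice points deep inside an open cone are $p$-adically dense. So the good points whose weights lie in a given non-empty open cone of dominant directions are Zariski dense in every neighbourhood of a good point. We shall use this for products of families, the cone being given by interlacing conditions.

The twist of a family by $|\cdot|^{1/2}$ is also called a family. A Dirichlet character is a family over a point. If $D\subset\cW$ is a closed disc containing an arithmetic point, twisting by its universal character gives a family $\tau\otimes\kappa_D$ over $X\times D$. We need three further kinds of example.

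\subsubsection*{Coleman families}
We use only the following properties of $\upi$ and $\usi$; see \cite[\S\S5.2, 6.2]{LR}. They carry Galois pseudocharacters. The quantities $\alpha$, $\alpha\beta/p^{k_2-2}$ and $\fa$ are analytic units. Finally, $U$ and $U'$ contain integer points, and those with $k_1-k_2$, $k_2$ and $\ell$ large are nice (exceptions in a proper analytic subset would do no harm).

For nice $P$, let $\Pi_P$ be the cuspidal transfer of $\pi_P$ to $\GL_4$ \cite{AS}, normalised by $\nu(p)=p^{1/2}(\alpha,\beta,\gamma,\delta)$. Temperedness and local-global compatibility hold by \cite{Car}. We normalise $\sigma_Q$ by $\nu(p)=(\fa,\fb)$. The weights are
\begin{equation}\label{eq:weights}
w(\Pi_P)=-\tfrac12-(0,\ k_2-2,\ k_1-1,\ k_1+k_2-3),\qquad w(\sigma_Q)=(0,\ 1-\ell).
\end{equation}
The slopes of $\Pi_P$ are $v_p(\alpha)$, $v_p(\alpha\beta)-k_2+2$ and $v_p(\alpha)$. So we obtain a family $\uPi$ over $U$ for which the nice points are good, and $\usi$ is a family of slope $v_p(\fa)$. The $L$-function of the introduction is $\Lambda(s+\frac12,\Pi_P\times\sigma_Q\otimes\chi^{-1})$. Evaluating \eqref{eq:Ep} gives, in region $\spadesuit$,
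\begin{equation}\label{eq:explicit}
L^*(\Pi_P\times\sigma_Q\otimes(j+\chi))=2^{-4}\,\ii^{a}\,\cE^\spadesuit(P,Q,j,\chi)\,\Lambda(\pi_P\times\sigma_Q\times\chi^{-1},j).
\end{equation}
Here $a=k_1+k_2+\ell-4$ in region $(D)$. In region $(A)$ we have $a=2(k_1+k_2-3)$, so that $\ii^a$ is constant on $U$.

\subsubsection*{CM families}
For $n\in\{2,4\}$, fix a cyclic CM field of degree $n$ in which $p$ splits completely. (For $n=4$, take the quartic subfield of $\QQ(\mu_q)$, where $q\equiv5\bmod8$ is a prime modulo which $p$ is a fourth power.) Number its embeddings so that $\iota_{n+1-i}=\bar\iota_i$. For $i\le n/2$, choose an unramified algebraic Hecke character $\theta_i$ whose infinity type is a positive multiple of $\iota_i-\bar\iota_i$, and whose $p$-adic avatar takes values in $1+p\ZZ_p$.

For any algebraic Hecke character $\theta_0$, the automorphic inductions of $\theta_0\prod\theta_i^{a_i}$ form a family over the polydisc $|a_i|\le1$. Their weights are the exponents of the $\iota_i$, and they are cuspidal when these are distinct. We take $\nu_i$ to be the component at the prime above $p$ defined by $\iota_i$, so all slopes are $0$. Letting $\theta_0$ run through finitely many choices, we obtain a finite set $\cC_n$ of families with this property: up to translation, every strictly decreasing $w\in\ZZ^n$ with $w_i+w_{n+1-i}$ constant is the weight of a good point.

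\subsubsection*{Eisenstein families}
Consider a sum $\Sigma$ of cuspidal families of degrees $2,\dots,2,1$ with integer weights, over the product of their bases. We assume that nested weights with arbitrarily large gaps occur. The tame level $M$ is the product of the tame levels. The character $\mu=\lambda\cdot\nu|\cdot|^{-\rho}$ is again analytic, since it differs from those of the blocks by fixed powers of $a\mapsto a|a|$. A point $x$ is \emph{good} if its components are good, its weights are nested, conditions (b) and (c) hold, and $\Sigma_{x,q}$ is irreducible for all $q\mid Mp$.

Reducibility at a prime $q$ requires two of the blocks to be linked at $q$. This is impossible if the numbers $s(\tau_i)$ are far apart, so the density property of Definition \ref{def:family} holds. For fixed weights and a fixed $q$, a given block is linked with another for only finitely many of its twists by characters $\chi\in\cW$ of finite order. The same remarks apply to coincidences among the $\nu_i$.

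\section{Cohomology classes in families}

Let $\Sigma$ be a cohomological family of degree $n$ over $X$, cuspidal or Eisenstein. Put
\[ Y_n(K)=\GL_n(\QQ)\backslash\GL_n(\AA)/\RR_{>0}\SO(n)K. \]
We write $H^*_?$ for compactly supported cohomology if $\Sigma$ is cuspidal, and for ordinary cohomology otherwise. A superscript $\varepsilon=(-1)^e$ denotes an eigenspace for $\pi_0(\GL_n(\RR))$.

\subsection{The archimedean classes}

We recall some facts from \cite[\S2.2]{LLS}, extended to all dominant $\lambda$ in \cite{JLS}. The representation $I_\lambda^\varepsilon=I(\lambda\cdot\sgn^e|\cdot|^\rho)$ of $\GL_n(\RR)$ has a unique generic irreducible quotient $\pi_\lambda^\varepsilon$, through which $f\mapsto W_f$ factors. The $(\mathfrak{gl}_n,\RR_{>0}\SO(n))$-cohomology of $\pi_\lambda^\varepsilon\otimes F_\lambda^\vee$ vanishes below degree $b_n$, and its $\varepsilon$-part in degree $b_n$ is a line. Multiplication of functions $F_\lambda\otimes I_0^\varepsilon\to I_\lambda^\varepsilon$ induces a map $\pi_0^\varepsilon\to\pi_\lambda^\varepsilon\otimes F_\lambda^\vee$, which is an isomorphism on cohomology.

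Fix a generator $\omega_0^+$ of the line for $\lambda=0$ and $\varepsilon=+$. Let $\omega_0^-$ be its twist by $\sgn\circ\det$, and let $\omega_\lambda^\varepsilon$ be the image of $\omega_0^\varepsilon$.

If $n$ is even, then $\Sigma_{x,\infty}\cong\pi_\lambda^\varepsilon$ for both signs. If $n$ is odd, this holds for a single sign $\varepsilon(\Sigma)$, and only this sign will be allowed. It is the product of $(-1)^{\sum w_i}$ and the central character of $\Sigma_{x,\infty}$ at $-1$, and it is constant in the family. If $\Theta$ has odd degree and $\sigma$ has degree 2, then
\begin{equation}\label{eq:signs}
\varepsilon(\sigma\boxplus\Theta)=-\varepsilon(\Theta),\qquad\varepsilon(\Theta\otimes\kappa)=\kappa(-1)\,\varepsilon(\Theta).
\end{equation}

\subsection{Classical cohomology}

\begin{lemma}\label{lem:classical}
Let $x$ be good. The generalised eigenspace of $H^i_?(Y_n(K),F_\lambda^\vee)^\varepsilon$ for the spherical Hecke eigenvalues of $\Sigma_x$ is zero for $i<b_n$. For $i=b_n$ it is $\omega_\lambda^\varepsilon\otimes\Sigma_{x,\mathrm f}^K$. These classes are represented by automorphic forms in a realisation of $\Sigma_x$ on which the global Whittaker functional is non-zero.
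\end{lemma}

\begin{proof}
This is standard for cuspidal $\Sigma_x$, so suppose that $\Sigma_x$ is Eisenstein. The cohomology is computed by automorphic forms \cite[Thm.~18]{Fra}, and these decompose according to cuspidal support \cite{FS}. By \cite{JS}, our eigenspace comes from the summand supported on the blocks $\tau_i$ of $\Sigma_x$.

The weights are nested, so no block is a twist of another. This has two consequences. First, the functions $L(s,\tau_i\times\tau_k^\vee)$ are entire for $i\ne k$. Hence the Eisenstein series are holomorphic in the closed positive chamber, and their Whittaker coefficients are non-zero there \cite{Sha}. Second, no larger Levi subgroup has discrete spectrum with this support \cite{MW}. So Franke's filtration \cite[Thm.~14]{Fra} has a single step. The summand is therefore induced from $(\bigotimes\tau_i)\otimes\mathcal S$, where $\mathcal S$ is the space of polynomial functions on the Lie algebra $\mathfrak z$ of the split centre of the Levi subgroup, modulo scalars. The constants in $\mathcal S$ give $\Sigma_x$.

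By \cite[III.3.3]{BW}, the cohomology of the summand is obtained from that of $\Sigma_x$ by replacing a tensor factor $H^*(\mathfrak z,\CC)$ with $H^*(\mathfrak z,\mathcal S)$. The latter is $\CC$, in degree $0$. So the two agree in degrees at most $b_n$.
\end{proof}

\subsection{Overconvergent cohomology}

Let $\Iw$ be the upper Iwahori subgroup. Consider the locally analytic functions on $\GL_n(\QQ_p)$ which satisfy $f(bg)=\mu(b)f(g)$ for $b\in\Bb$ and are supported on $\Bb\Iw=\Bb N(\ZZ_p)$. Let $\cD(\mu)$ be the dual module of distributions. The groups $H^*_?(Y_n(K^p\Iw),\cD(\mu))$ carry the usual operators $U_a$, for $a\in T_n(\QQ_p)$ with $aN(\ZZ_p)a^{-1}\subset N(\ZZ_p)$. Their finite-slope parts do not depend on a radius of analyticity. They are computed locally by perfect complexes which commute with base change \cite{Urb,Han}. An \emph{eigenclass} is a class on which the spherical operators act as on $\Sigma$, and each $U_a$ acts by $\mu(a)$.

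Let $x$ be good, and let $f\in I(\nu)$ be supported on $\Bb\Iw$. Multiplication by $f$ maps $F_\lambda$ into the above space of functions. So a class $\xi$ with coefficients in $\cD(\mu_x)$ gives a class $\xi_f$ with coefficients in $F_\lambda^\vee$, at some deeper level at $p$. The map $f\mapsto\xi_f$ is $\Iw$-equivariant. For an eigenclass we also have $\xi_{af}=a\xi_f$. Indeed, $af$ is supported on $\Bb aN(\ZZ_p)a^{-1}$, so only one coset contributes to $(U_a\xi)_{af}$, and it gives $\mu_x(a)\,a\xi_f$.

Let $f_0\in I(\nu)$ be supported on $\Bb\Iw$ and equal to $1$ on $N(\ZZ_p)$. We use the control theorem in the following form. \emph{At every tame level, $\xi\mapsto\xi_{f_0}$ identifies the generalised $\mu_x$-eigenspace of the $U_a$ with the corresponding eigenspace in the $N(\ZZ_p)$-invariants of classical cohomology.} This follows from the locally analytic BGG resolution \cite[\S3.3]{Urb}, as in \cite[Prop.~4.3.10]{Urb}. A non-trivial Weyl element moves some set $\{1,\dots,i\}$. On the corresponding term of the resolution, the operator for $a=\diag(p1_i,1_{n-i})$ has slopes at least $w_i-w_{i+1}$, and this is excluded by Definition \ref{def:family}(c).

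For good $x$, the vectors of level $K_1(M)$ in the components of $\Sigma_x$ away from $p\infty$ form a line. It contains a unique Whittaker function $W^{\mathrm{new}}$ with $W^{\mathrm{new}}(1)=1$; see \cite{Mat}.

\begin{proposition}\label{prop:classes}
There is a Zariski open $X^\circ\subset X$, containing the good points and with complement of codimension at least $2$, over which the sheaf of eigenclasses in $H^{b_n}_?(Y_n(K_1(M)\Iw),\cD(\mu))^\varepsilon$, taken modulo torsion, is free on a generator $\xi^\varepsilon$. For each good $x$ there is a constant $c^\varepsilon(x)\ne0$ such that, for every $f$, the class $\xi^\varepsilon_{x,f}$ corresponds in the Whittaker model to
\[ c^\varepsilon(x)\cdot\omega_\lambda^\varepsilon\otimes W_f\otimes W^{\mathrm{new}}. \]
\end{proposition}

\begin{proof}
Finite-slope cohomology is a coherent sheaf on the spectral variety over $X$ \cite[\S4.3]{Han}. So the eigenclasses form a coherent sheaf $\mathcal H$ on $X$.

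Let $x$ be good. The ring $\cO_{X,x}$ is henselian, so the maximal ideal of the Hecke algebra given by $x$ cuts out a direct summand of the finite-slope complex. Represent it by a minimal complex $C^\bullet$ of free $\cO_{X,x}$-modules. The finite-slope part of $\Sigma_{x,p}^{N(\ZZ_p)}$ is the Jacquet module. Since the $\nu_i$ are distinct, the relevant generalised eigenspace is the line spanned by $f_0$. By control and Lemma \ref{lem:classical}, we have $C^i=0$ for $i<b_n$, and $C^{b_n}$ has rank one.

The eigenvalues of each good point near $x$ occur in degree $b_n$ of this summand. Thus the differential on $C^{b_n}$ vanishes on a Zariski dense set, and so it is zero. By the same density, the Hecke operators act on $C^{b_n}$ by the eigenvalues of $\Sigma$. Hence $\mathcal H_x$ is free of rank one, and its fibre is the classical line.

The double dual of $\mathcal H$ is reflexive of rank one over the factorial ring $\cO(X)$, so it is free. It agrees with $\mathcal H$ modulo torsion outside codimension 2 and at all good points. Let $\xi^\varepsilon$ be a generator. The formula holds for $f=f_0$, with some $c^\varepsilon(x)\neq0$. It follows for all $f$, because the translates $uaf_0$ with $u\in N(\ZZ_p)$ span the functions supported on $\Bb\Iw$.
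\end{proof}

Replacing $\psi$ by $\psi^{-1}$ multiplies $c^\varepsilon(x)$ by a sign independent of $x$. To see this, translate Whittaker functions on the left by $a=\diag(\dots,-1,1)$. This preserves the normalisation of $W^{\mathrm{new}}$, and the Jacquet integrals at $p$ and $\infty$ together change by $\mu(a)(\det a)^e$. For odd $n$ we write simply $c(x)$.

\section{Modular symbols}

Throughout this section $G=\GL_{n+1}$, and $H=\GL_n$ is embedded by $h\mapsto\diag(h,1)$. The \emph{inertial support} of a local representation is its supercuspidal support, each member being taken up to unramified twist.

\begin{theorem}\label{thm:symbol}
Let $\Sigma$ and $\tau$ be cohomological families of degrees $n+1$ and $n$, over $X$ and $X'$. Let $S$ be the set of primes dividing their tame levels. Assume one of the following:
\begin{enumerate}
\item[(i)] $\Sigma$ is cuspidal;
\item[(ii)] $\tau$ is cuspidal, and there is $q_0\in S$ at which the inertial supports of $\Sigma$ and $\tau$ are constant, and that of $\tau^\vee$ is not a sub-multiset of that of $\Sigma$.
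\end{enumerate}
Then there is $\Phi\in\cO(X\times X'\times\cW)$ such that
\[ \Phi(x,y,\kappa)=c^\varepsilon(x)\,c^{\varepsilon'}(y)\,L^*(\Sigma_x\times\tau_y\otimes\kappa) \]
whenever $x$ and $y$ are good, $\Sigma_x$ and $\tau_y$ are irreducible at $S$, $\kappa$ is arithmetic, and $\Sigma_x$ interlaces $\tau_y\otimes\kappa$. The signs are determined by $\varepsilon\varepsilon'\kappa(-1)=(-1)^{n+1}$.
\end{theorem}

\subsection{Local zeta integrals}

Over a local field, and for $f\in I(\nu)\otimes I(\nu')$, let $Z(s,f)$ be the Rankin--Selberg integral over $N\backslash H$ of the Jacquet integrals of $f$ against $|\det|^{s-1/2}$. We use $\psi$ on $G$ and $\psi^{-1}$ on $H$. We now write $\Bb$ for the lower Borel subgroup of $G\times H$.

Li, Liu, Su and Sun give an element $\bz\in G(\ZZ)\times H(\ZZ)$ whose $H$-orbit in $\Bb\backslash(G\times H)$ is open with trivial stabiliser. They prove \cite[Thm.~1.6]{LLSS} that
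\begin{equation}\label{eq:LLSS}
\begin{gathered}
\int_Hf(\bz h)|\det h|^{s-1/2}\,dh=\gamma(s;\nu,\nu')\,Z(s,f),\\
\gamma(s;\nu,\nu')=\prod_{\substack{i+k\le n+1\\k<i}}(\nu_i\nu'_k)(-1)\prod_{i+k\le n+1}\gamma(s,\nu_i\nu'_k,\psi),
\end{gathered}
\end{equation}
provided that the real exponent of $\nu_i\nu'_k|\cdot|^s$ is less than $1$ for $i+k\le n+1$, and positive otherwise.

Let $K_H\subset H(\ZZ_p)$ be the principal congruence subgroup of level $p$. If $\lambda+\rho$ and $\lambda'+\rho$ interlace, the branching law gives a unique $H$-invariant $\varphi\in F_\lambda\otimes F_{\lambda'}$ with $\varphi(\bz)=1$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(a)] Over $\QQ_p$, let $f^\circ$ be supported on $\Bb\bz K_H$ and equal to $1$ on $\bz K_H$. Then $Z(s,f^\circ)=\vol(K_H)/\gamma(s;\nu,\nu')$.
\item[(b)] Over $\RR$, for $f\in I_0^\varepsilon\otimes I_0^{\varepsilon'}$ we have
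\[
Z(\tfrac12,\varphi f)=Z(\tfrac12,f)\prod_{\substack{i+k\le n+1\\k<i}}(-1)^{\lambda_i+\lambda'_k}\prod_{i+k\le n+1}\frac{\Gamma(m_{ik})}{(2\pi\ii)^{\lambda_i+\lambda'_k}\,\Gamma(n+2-i-k)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Twist the inducing characters by complex powers of $|\cdot|$, keeping the restrictions of the functions to the maximal compact subgroup fixed. The zeta integrals are meromorphic in $s$ and in these parameters \cite{JPSS,Jac}. So we may compute in the range where \eqref{eq:LLSS} holds.

For $f^\circ$, the left side of \eqref{eq:LLSS} is $\vol(K_H)$. For $\varphi f$ and $f$ the left sides agree, because $\varphi(\bz h)=1$. It remains to apply repeatedly the identity
\[ \gamma(s,x\cdot\omega,\psi_\infty)=\frac{2\pi\ii}{s+u}\,\gamma(s,\omega,\psi_\infty),\qquad \omega=\sgn^e|x|^u, \]
noting that $m_{ik}=\lambda_i+\lambda'_k+n+2-i-k$. The value $Z(\frac12,f)$ is finite since $\pi_0^\varepsilon$ and $\pi_0^{\varepsilon'}$ are tempered.
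\end{proof}

\subsection{Integration along the centre}

Put $\tilde Y_n=H(\QQ)\backslash H(\AA)/\SO(n)K$. It maps to $Y_{n+1}$, and $|\det|$ identifies it with $Y_n\times\RR_{>0}$. In this subsection the levels at $p$ are principal congruence subgroups $K_p$, and we pass to the limit over tame levels. The coefficients are a Banach module $\cV$ over the Iwasawa algebra of $K_p$.

In case (ii), let $e_G$ and $e_H$ be the idempotents of the Bernstein centres of $G(\QQ_{q_0})$ and $H(\QQ_{q_0})$ for the components containing $\Sigma_{x,q_0}$ and $\tau_{y,q_0}^\vee$.

\begin{lemma}\label{lem:partial}
There is an $H(\AA_{\mathrm f}^p)$-equivariant map $\partial\colon H^b_?(Y_{n+1},\cV)\to H^{b-1}_?(Y_n,\cV)$, functorial in $\cV$ and $K_p$, with compact supports in case (i) and without supports in case (ii). It sends the class of a differential form $\omega$ with coefficients in $\Sigma_x$ to the integral along $\RR_{>0}$ of $\omega$ in case (i), and of $e_H\omega$ in case (ii).
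\end{lemma}

\begin{proof}
In case (i), pull back along the proper map $\tilde Y_n\to Y_{n+1}$ and integrate along the fibres. Rapidly decreasing forms compute compactly supported cohomology \cite{Bor}, which gives the last assertion.

In case (ii), let $N^+$ and $N^-$ be the upper and lower unipotent radicals of type $(n,1)$. The map $\tilde Y_n\to Y_{n+1}$ factors through both spaces
\[ Y^\pm=(HN^\pm)(\QQ)\backslash(HN^\pm)(\AA)/\SO(n)K. \]
Let $C_G$ and $C^\pm$ be the complexes of smooth singular cochains on $Y_{n+1}$ and $Y^\pm$.

We claim that $N^\pm(\QQ_{q_0})$ acts trivially on the cohomology of $C^\pm$. The space $Y^\pm$ is a torus bundle over $\tilde Y_n$. Its fibres have cohomology $H^*(\Gamma,\cV)$, for a lattice $\Gamma\subset N^\pm(\QQ)$. This is computed by a Koszul complex in elements $g-1$. It is unchanged when $\Gamma$ is replaced by a sublattice of index prime to $p$, because $(g^m-1)/(g-1)$ is a unit of the Iwasawa algebra for $p\nmid m$. So enlarging the level in $N^\pm(\QQ_{q_0})$ does not change the cohomology, which proves the claim.

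Let $C^\pm_0$ be the kernel of the map from $C^\pm$ to its $N^\pm(\QQ_{q_0})$-coinvariants. The Jacquet functor is exact, so $C_0^\pm$ is acyclic. Now regard the Jacquet modules of $e_GC_G$ along $N^\pm$ as representations of $H(\QQ_{q_0})$. They only involve inertial supports contained in that of $\Sigma$, so they are killed by $e_H$. Hence restriction maps $e_He_GC_G$ into $C_0^\pm$.

Given a cocycle $a\in C_G$, write the restrictions of $e_He_Ga$ as $d\eta^\pm$, with $\eta^\pm\in C_0^\pm$. These cochains are unique up to coboundaries. We define $\partial[a]$ to be the class of the cocycle $(\eta^--\eta^+)|_{\tilde Y_n}$. It is visibly functorial and equivariant.

Finally, let $\phi$ be a coefficient of $e_H\omega$. Its average over a large compact subgroup of $N^\pm(\QQ_{q_0})$ is zero. So its constant term along $N^\pm$ vanishes on $(HN^\pm)(\AA)$. Put $a_r=\diag(r,\dots,r,1)$ for $r\in\RR_{>0}$. Integration by parts along $N^\pm$, together with uniform moderate growth, shows that $\phi(ga_r)$ decays faster than any power of $r$ as $r^{\pm1}\to\infty$. For each power, the implied constant has moderate growth in $g\in(HN^\pm)(\AA)$. By Cartan's homotopy formula for the flow $a_r$, we may therefore take for $\eta^-$ and $-\eta^+$ the integrals of $e_H\omega$ over $0<r\le1$ and over $r\ge1$. They lie in $C_0^\pm$, because the flow commutes with the finite adeles. The result follows.
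\end{proof}

\subsection{The evaluation map}

Fix a component of $\cW$, and let $\xi$ and $\xi'$ be the classes of Proposition \ref{prop:classes} with the corresponding signs. After translation by $\bz$, their coefficients are dual to functions supported on $\Bb\Iw\bz$. For $\kappa\in\cW$, define such a function by
\[ f_\kappa(b\bz k)=(\mu\otimes\mu')(b)\,\kappa(\det k)^{-1}\qquad(b\in\Bb,\ k\in K_H), \]
extended by zero. Since $\bz$ lies in the open orbit and has trivial stabiliser, $f_\kappa$ is locally analytic, uniformly for $\kappa$ in an affinoid. Pairing with $f_\kappa$ and multiplying by $\tilde\kappa\circ\det$ maps the coefficient system on $Y_n$ to the constant one.

We have $b_{n+1}-1+b_n=\dim Y_n$, and one of $\partial\xi$ and $\xi'$ has compact support. For $R=(g,h)\in G(\QQ_S)\times H(\QQ_S)$ we can thus define
\[ \Ev_R(\kappa)=\int_{Y_n}(\tilde\kappa\circ\det)\,\big\langle\partial(g\xi)\cup h\xi',\,f_\kappa\big\rangle, \]
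normalised by the volume of the level. We extend this linearly to $R$ in the group algebra. Then $\Ev_R$ is analytic on $X^\circ\times X'^\circ\times\cW$, and it extends to $X\times X'\times\cW$ by normality.

Suppose that $x,y$ are good, with $\Sigma_x,\tau_y$ irreducible at $S$. For any $\kappa\in\cW$, form the zeta integral at $S$ of $R(W^{\mathrm{new}}\otimes W'^{\mathrm{new}})$ twisted by $\tilde\kappa$, and divide it by the $L$-factor. Let $Z_S^\circ(R;\kappa)$ be the value of this quotient at $s=\frac12$.

\begin{lemma}\label{lem:ev}
After rescaling $\Ev$ by a non-zero constant on each component of $\cW$, we have
\[ \Ev_R(x,y,\kappa)=c^\varepsilon(x)\,c^{\varepsilon'}(y)\,Z_S^\circ(R;\kappa)\,L^*(\Sigma_x\times\tau_y\otimes\kappa) \]
at all the points considered in Theorem \ref{thm:symbol}.
\end{lemma}

\begin{proof}
Twisting $\xi'_y$ by $\kappa$ gives a class for $\tau_y\otimes\kappa$, of sign $\varepsilon'\kappa(-1)$, with the same constant $c^{\varepsilon'}(y)$. So we may suppose that $\kappa$ is trivial, at the cost of a power of $\kappa(-1)$. Then $f_\kappa=\varphi f^\circ$.

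By Lemma \ref{lem:partial}, $\Ev_R$ is the integral over $\tilde Y_n$ of the wedge product of two automorphic differential forms, paired with $\varphi$. It is the value at $s=\frac12$ of a sum of integrals
\[ \int_{H(\QQ)\backslash H(\AA)}\phi(h)\phi'(h)|\det h|^{s-1/2}\,dh,\qquad\phi\in\Sigma_x,\quad\phi'\in\tau_y. \]
These converge for all $s$. In case (ii), this follows from the decay of $\phi$ established above and the cuspidality of $\phi'$.

For $\mathrm{Re}(s)$ large they unfold to products of local zeta integrals. In case (i), one inserts the Whittaker expansion of $\phi$. In case (ii), one inserts first the Fourier expansion of $\phi$ along $N^+$, which has no constant term, and then the Whittaker expansion of $\phi'$; compare \cite{IY}. The idempotent $e_H$ does not change the zeta integral at $q_0$.

By Proposition \ref{prop:classes}, the local factors at $p$ and $\infty$ are those computed in Lemma \ref{lem:local}. The two signs occurring there multiply to $\prod(\mu_i\mu'_k)(-1)$, which is locally constant. The gamma factors are those in the definition of $L^*$, up to a constant depending only on $n$. What remains is the archimedean zeta integral at $\frac12$ of $\omega_0^\varepsilon\wedge\omega_0^{\varepsilon'}$. Sun's theorem \cite{Sun} states that this is non-zero when $\varepsilon\varepsilon'$ is the orientation character of $H(\RR)/\SO(n)$, that is, when $\varepsilon\varepsilon'=(-1)^{n+1}$.
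\end{proof}

\subsection{The tame primes}

\begin{lemma}\label{lem:euler}
For $q\ne p$ there is a polynomial $E_q\in\cO(X\times X')[T]$ such that $E_q(q^{-s})$ specialises to $L(s+\frac12,\Sigma_{x,q}\times\tau_{y,q})^{-1}$ at all good $(x,y)$. Its coefficients are power-bounded and have constant reductions.
\end{lemma}

\begin{proof}
We may treat one pair of blocks at a time. Put $A=\cO(X\times X')$. A suitable Tate twist of the product of the two pseudocharacters is the trace of a semisimple representation over an algebraic closure of the fraction field of $A$. Consider the inertia invariants of the Weil representation at $q$, with monodromy operator $\mathsf N$. Let $\Delta(T)$ and $E_q(T)$ be the reversed characteristic polynomials of geometric Frobenius on this space and on the kernel of $\mathsf N$ in it. We have
\[ \Delta(T)/\Delta(qT)=E_q(T)/E'(T), \]
where $E'$ comes from the cokernel of $\mathsf N$. All three polynomials lie in $A[T]$, because $A$ is normal.

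At a good point, $\Delta$ specialises to the analogous polynomial for the Galois representation there. That representation gives a second such fraction, whose numerator is the inverse $L$-factor. By temperedness, this second fraction is in lowest terms. So the inverse $L$-factor divides the specialisation of $E_q$. On the other hand, monodromy can only degenerate under specialisation \cite[Prop.~7.8.19]{BC}. So the degree of the inverse $L$-factor is at least $\deg E_q$, and the two polynomials are equal.

At every point, the inverse roots of $E_q$ are eigenvalues of a fixed Galois element. The residual pseudocharacter is constant on a polydisc, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symbol}]
We first find $R_0$ for which the zeta integral at $S$ is identically $1$. Let $q\in S$, and let $\mathcal P$ be the mirabolic subgroup of $G(\QQ_q)$. For every smooth representation $V$ of $\mathcal P$ there is a natural map $\mathrm{ind}_N^{\mathcal P}(\psi)\otimes V_{N,\psi}\to V$ \cite[\S3]{BZ}. For any Whittaker functional $l$, the image of $W_0\otimes v$ has Whittaker function $l(v)W_0$ on $\mathcal P$.

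Apply this to $V=C_c^\infty(G(\QQ_q)/K_1(M))$ and its standard generator $v$. Take $W_0$ supported on $NK'$ and constant on $K'$, where $K'\subset H(\ZZ_q)$ is a small open subgroup fixing the new vectors of $\tau$. We obtain an element of the group algebra which turns every $W^{\mathrm{new}}$ into $W_0$ on $\mathcal P$. The resulting zeta integral is a non-zero constant, which we scale to $1$. Taking the product over $q\in S$ gives $R_0$, and then
\[ Z_S^\circ(R_0;\kappa)=E_S(x,y,\kappa),\qquad\text{where }E_S=\prod_{q\in S}E_q(\kappa(q)^{-1}). \]

Now fix good $x,y$, with $\Sigma_x,\tau_y$ irreducible at $S$. By \cite{JPSS} there is $R_1$ with $Z_S^\circ(R_1;\kappa)=1$ for all $\kappa$. By the control theorem, $\Ev_R(x,y,\kappa)$ depends only on the vector $R(W^{\mathrm{new}}\otimes W'^{\mathrm{new}})$. For every $\kappa\in\cW$, arithmetic or not, it is an $H(\QQ_S)$-invariant functional on $\Sigma_{x,S}\otimes\tau_{y,S}\otimes\tilde\kappa$. Such functionals are unique up to a scalar \cite{AGRS}, so it is a multiple of $Z_S^\circ$. Therefore
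\begin{equation}\label{eq:divides}
\Ev_{R_0}(x,y,-)=E_S(x,y,-)\cdot\Ev_{R_1}(x,y,-)\qquad\text{in }\cO(\cW).
\end{equation}

Let $u$ be the usual coordinate on a component of $\cW$. Then $\kappa(q)^{-1}=\zeta(1+u)^a$, with $\zeta$ a root of unity and $0\neq a\in\ZZ_p$. By Lemma \ref{lem:euler}, the reduction of $E_S$ is a non-zero power series in $u$ with constant coefficients. So $E_S$ is a unit times a distinguished polynomial in $u$. Divide $\Ev_{R_0}$ by this polynomial. By \eqref{eq:divides} the remainder vanishes at a Zariski dense set of $(x,y)$, so it is zero. Thus $\Phi=\Ev_{R_0}/E_S$ is analytic. It specialises to $\Ev_{R_1}$ at $(x,y)$, and Lemma \ref{lem:ev} gives its values.
\end{proof}

\section{The $p$-adic $L$-functions}

All spaces in this section are finite disjoint unions of products of discs. On such a space, a meromorphic function is regular at a point if no polar divisor passes through it. We say that a prime divisor \emph{comes from} a factor if, on its connected component, it is the inverse image of a divisor on that factor. A prime divisor of $X_1\times X_2\times X_3$ which comes from both $X_1\times X_2$ and $X_1\times X_3$ comes from $X_1$.

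\subsection{Auxiliary data}

Choose a prime $q_0\ne p$ which does not divide the level of $\uPi$, of $\usi$, or of any member of $\cC_2$ or $\cC_4$. Let $S_0$ consist of $q_0$ and the primes dividing these levels. Let $\vartheta\ne1$ be a Dirichlet character of $q_0$-power conductor.

Let $n\in\{2,4\}$, and let $\sigma'$ be either $\usi$ or a member of $\cC_2$. We denote its base by $V$ and the gap of $\sigma'_Q$ by $\ell-1$. A \emph{padding} is a family $\Theta=\Theta_0\otimes\kappa_D$ of degree $n-1$, over $Z=Z_0\times D$, where
\[ \Theta_0=\theta\quad(n=2),\qquad\Theta_0=(\tau_0\otimes\vartheta\kappa_{D'})\boxplus\theta\quad(n=4). \]
Here $\theta$ is any Dirichlet character, $\tau_0\in\cC_2$, and $D,D'$ are any discs as in \S\ref{sec:families}. We form the Eisenstein family $\Sigma=\sigma'\boxplus\Theta$ over $V\times Z$, in which $\sigma'$ has the two outer weights. All its slopes are equal to the slope of $\sigma'$.

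\begin{definition}
A point $(Q,z)\in V\times Z$ is \emph{admissible} if it is good for $\Sigma$, the representation $\Sigma_{Q,z}$ is irreducible at $S_0$, and either $n=2$ and $\ell\ge5$, or $n=4$ and all the gaps are at least $4$.
\end{definition}

Fix a good $Q$. By the last paragraph of \S\ref{sec:families}, every weight which extends that of $\sigma'_Q$, satisfies these numerical conditions, and has gaps greater than the slope, is the weight of an admissible point for some padding.

The \emph{test families} are the $\tau\otimes\vartheta|\cdot|^{1/2}$ with $\tau\in\cC_2$, if $n=2$. If $n=4$, they are the $\tau\otimes|\cdot|^{1/2}$ with $\tau\in\cC_4$, together with $\uPi$. Let $\cT$ be the disjoint union of the spaces $X'\times\cW$, as $X'$ runs through their bases. Let $\cT^{\mathrm{CM}}\subset\cT$ be the part coming from CM families. We call $t=(y,\kappa)\in\cT$ good if $y$ is good and $\kappa$ is arithmetic, and we then put $\tau_t=\tau_y\otimes\kappa$.

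\begin{lemma}\label{lem:link}
Let $(Q,z)$ and $(Q,z')$ be admissible, for paddings $\Theta$ and $\Theta'$. Suppose that their weights $w,w'$ are equal, or differ by $1$ in a single entry. Then there is a good $t\in\cT^{\mathrm{CM}}$ which interlaces both, and for which
\[ L^*(\sigma'_Q\times\tau_t)\,L^*(\Theta_z\times\tau_t)\,L^*(\Theta'_{z'}\times\tau_t)\ne0. \]
\end{lemma}

\begin{proof}
Suppose that $w\le w'$. In the notation of \eqref{eq:interlace}, we need $u_i\in\frac12+\ZZ$ with $w'_{i+1}<u_i<w_i$, such that $s=u_i+u_{n+1-i}$ does not depend on $i$. Any such tuple comes from a good $t\in\cT^{\mathrm{CM}}$. By Lemma \ref{lem:nonvan}(a), we can finish by a twist of finite order, provided that no pair of blocks is central apart from those of degrees 2 and 1.

If $n=2$, then $s$ can be any integer in $[w'_2+w_3+1,\ w_1+w_2-1]$. There are at least $\ell-3\ge2$ choices, and only $w_1+w_3$ has to be avoided.

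If $n=4$, then $s$ can be any integer in
\[ [w'_2+w_5+1,\ w_1+w_4-1]\cap[w'_3+w'_4+1,\ w_2+w_3-1]. \]
The gaps are at least 4, so each upper end exceeds each lower end by at least 5. There are thus at least six choices. We have to avoid $w_1+w_5$, $w_2+w_4$, $w'_2+w'_4$, $2w_3$ and $2w'_3$, and this is possible.
\end{proof}

\subsection{Normalising the Eisenstein classes}

Theorem \ref{thm:symbol}(ii) applies to $\Sigma$ and each test family $\tau$. Indeed, for $n=2$ the support of $\tau^\vee$ at $q_0$ has two ramified characters, and that of $\Sigma$ has at most one. For $n=4$ the former has four unramified characters, and the latter has at most three. We obtain a function $\Phi_\Theta\in\cO(V\times Z\times\cT)$.

Theorem \ref{thm:symbol}(i) applies to $\tau$ and $\Theta_0$, and gives a function $\Psi_0$. For $z=(z_0,\kappa_1)$ and $t=(y,\kappa)$, put
\begin{equation}\label{eq:Psi}
\Psi_\Theta(z,t)=\Psi_0(y,z_0,\kappa_1\kappa).
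\end{equation}
By \eqref{eq:signs}, the two symbols use the same sign $\varepsilon'$ for $\tau$. So, if $(Q,z)$ is admissible and $t$ is a good point interlacing it, we have
\begin{equation}\label{eq:two}
\begin{aligned}
\Psi_\Theta(z,t)&=c^{\varepsilon'}(y)\,c(z_0)\,L^*(\Theta_z\times\tau_t),\\
\Phi_\Theta(Q,z,t)&=\frac{c(Q,z)}{c(z_0)}\,L^*(\sigma'_Q\times\tau_t)\,\Psi_\Theta(z,t).
\end{aligned}
\end{equation}
By Lemma \ref{lem:nonvan}(a), neither function vanishes identically on a connected component.

\begin{proposition}\label{prop:normalise}
There are a meromorphic function $\cL$ on $V\times\cT$ and constants $\Omega(Q)\ne0$, both independent of the padding, and for each padding a meromorphic function $C_\Theta$ on $V\times Z$, such that
\begin{equation}\label{eq:factor}
\Phi_\Theta(Q,z,t)=C_\Theta(Q,z)\,\cL(Q,t)\,\Psi_\Theta(z,t).
\end{equation}
They have the following properties at every admissible $(Q,z)$.
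\begin{enumerate}
\item[(a)] $C_\Theta$ is regular and non-zero at $(Q,z)$, and $c(Q,z)=\Omega(Q)\,c(z_0)\,C_\Theta(Q,z)$.
\item[(b)] If a good $t$ interlaces $(Q,z)$ and $L^*(\Theta_z\times\tau_t)\ne0$, then $\cL$ is regular at $(Q,t)$, with value $\Omega(Q)L^*(\sigma'_Q\times\tau_t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $G_\Theta=\Phi_\Theta/\Psi_\Theta$. For any two paddings we claim that
\begin{equation}\label{eq:rankone}
G_\Theta(Q,z,t)\,G_{\Theta'}(Q,z',t')=G_\Theta(Q,z,t')\,G_{\Theta'}(Q,z',t).
\end{equation}
After clearing denominators, this follows from \eqref{eq:two} whenever $t$ and $t'$ both interlace both $(Q,z)$ and $(Q,z')$. Such points are Zariski dense in each component. Indeed, up to finite index the weights of a padding are unconstrained, and those of $\tau_t$ are constrained only by the constancy of $u_i+u_{n+1-i}$. So the interlacing conditions define a non-empty open cone.

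Fix $\Theta'$ and a sufficiently general point $z'$, and put $\cL(Q,t)=G_{\Theta'}(Q,z',t)$. By \eqref{eq:rankone}, the quotient $C_\Theta=G_\Theta/\cL$ does not depend on $t$. This gives \eqref{eq:factor}. We are free to multiply $\cL$ by a meromorphic function on $V$. Since $\cO(V)$ is a principal ideal domain, we may arrange that for every $Q\in V$ the least order of $\cL$ along a component of $\{Q\}\times\cT^{\mathrm{CM}}$ is zero.

Let $(Q,z)$ be admissible, and let $m$ be the order of $C_\Theta$ along $\{Q\}\times Z$. The function $\Phi_\Theta$ is analytic and $\Psi_\Theta$ does not involve $Q$, so our normalisation gives $m\ge0$. Take $t$ as in Lemma \ref{lem:link}, with $z'=z$. Then $C_\Theta\cL$ is regular and non-zero at $(Q,z,t)$, and this gives $m\le0$. So $m=0$. Moreover, any zero or pole of $C_\Theta$ through $(Q,z)$ has to be cancelled by $\cL$. It therefore comes from $V$, which is impossible as $m=0$. Hence $C_\Theta$ is regular and non-zero at $(Q,z)$.

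Put $\Omega(Q,z)=c(Q,z)/(c(z_0)C_\Theta(Q,z))$. By \eqref{eq:two} and \eqref{eq:factor}, statement (b) holds with $\Omega(Q,z)$ in place of $\Omega(Q)$. If $z,z'$ and $t$ are as in Lemma \ref{lem:link}, then $\Omega(Q,z)$ and $\Omega(Q,z')$ are both equal to $\cL(Q,t)/L^*(\sigma'_Q\times\tau_t)$. Finally, every admissible weight above $Q$ can be joined to the smallest one through admissible weights, by lowering one entry at a time. So $\Omega(Q,z)$ depends only on $Q$.
\end{proof}

\subsection{Region $(A)$}

\begin{proof}[Proof of Theorem \ref{thm:main} for region $(A)$]
Apply Proposition \ref{prop:normalise} with $n=4$ and $\sigma'=\usi$. Restrict $\cL$ to the part $U'\times U\times\cW$ belonging to the test family $\uPi$.

Let $(P,Q,j)$ be nice critical, let $\kappa=j+\chi$, and put $d'=\max(d,4)$. Thus $k_2\ge2d'+2$ by \eqref{eq:condA}. By \eqref{eq:weights}, the representation $\Pi_P\otimes\kappa$ has
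\[ u=\tfrac12-j+(k_1+k_2-3,\ k_1-1,\ k_2-2,\ 0). \]
It interlaces the weight
\[ w=(0,\ \ k_1+k_2-3-d'-j,\ \ k_2-1-j,\ \ d'-j,\ \ 1-\ell), \]
all of whose gaps are at least $d'$. We have $w_2+w_4=u_1+u_4-1$, so a block of weights $(w_2,w_4)$ does not form a central pair with $\Pi_P\otimes\kappa$.

We now choose the two blocks of a padding. Choose the block of degree one by Lemma \ref{lem:nonvan}(b), so ramified at $S_0\cup\{p\}$ that it is not linked with $\sigma_Q$ there and gives no coincidence at $p$. Then choose the block of degree two, and twist it by a sufficiently general character of finite order, using Lemma \ref{lem:nonvan}(a). This produces an admissible $(Q,z)$ of weight $w$ with $L^*(\Theta_z\times\Pi_P\otimes\kappa)\ne0$. By Proposition \ref{prop:normalise}(b), $\cL$ is regular at $(Q,P,\kappa)$, and
\[ \cL(Q,P,\kappa)=\Omega(Q)\,L^*(\Pi_P\times\sigma_Q\otimes\kappa). \]

It remains to remove the poles. Let $\mathcal Z$ be a polar prime divisor of $\cL$, and fix a padding. By \eqref{eq:factor}, either $C_\Theta$ or $\Psi_\Theta$ vanishes along $\mathcal Z\times Z$. In the first case $\mathcal Z$ comes from $U'$. In the second case, let $(Q,P,\kappa)\in\mathcal Z$. By \eqref{eq:Psi}, we have $\Psi_0(P,z_0,\kappa_1\kappa)=0$ for all $z_0\in Z_0$ and $\kappa_1\in D$. So $\Psi_0(P,-,-)$ vanishes on a whole connected component. This confines $P$ to a proper analytic subset of $U$, and hence $\mathcal Z$ comes from $U$.

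There are only finitely many polar divisors of these two kinds, so $f(P)f'(Q)\cL$ is analytic for some $f\in\cO(U)$ and $f'\in\cO(U')$. We take $f$ and $f'$ to vanish only along the images of these divisors. If $(P,Q,j)$ is nice critical, the characters $j+\chi$ meet every component of $\cW$, and $\cL$ is regular at all of them. So $f(P)f'(Q)\ne0$. The function $ff'\cL$ has the required values by \eqref{eq:explicit}, with $\Omega_P^{(A)}=1/f(P)$. It is non-zero on each component by Lemma \ref{lem:nonvan}(a).
\end{proof}

\subsection{Region $(D)$}

\begin{proof}[Proof of Theorem \ref{thm:main} for region $(D)$]
Apply Proposition \ref{prop:normalise} with $n=2$, to $\sigma'=\usi$ and to each $\sigma'\in\cC_2$. We keep only the functions $C_\Theta$ and the constants $\Omega(Q)$. Let $\cT'$ be the disjoint union of the spaces $V\times\cW$ for these $\sigma'$, and let $\cT'^{\mathrm{CM}}$ be the part coming from $\cC_2$. For $t=(Q,\kappa)\in\cT'$, put $\sigma'_t=\sigma'_Q\otimes\kappa$.

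\emph{Step 1: a product of two $L$-values.} Apply Theorem \ref{thm:symbol}(i) to $\uPi$ and $\sigma'\boxplus\theta\kappa_D$. Divide the resulting function of $(P,Q,z,\kappa)$ by $c(z_0)C_\Theta(Q,z)$; here $c(z_0)$ is a constant, as $Z_0$ is a point. Use $\kappa'=z\kappa$ as a coordinate in place of $z$. We obtain a meromorphic function $G_\theta$. Suppose that $P$ is good, $(Q,z)$ is admissible, $\kappa$ is arithmetic and the weights interlace. By Proposition \ref{prop:normalise}(a), $G_\theta$ is regular at this point, and
\begin{equation}\label{eq:G}
G_\theta(P,t,\kappa')=\Omega(Q)\,L^*(\Pi_P\times\sigma'_t)\cdot b(P,\theta\kappa'),\qquad b(P,\theta\kappa')=c^\varepsilon(P)\,L^*(\Pi_P\times\theta\kappa').
\end{equation}
By \eqref{eq:signs}, the sign $\varepsilon=-\varepsilon(\theta\kappa')$ depends only on $\theta\kappa'$. These points are Zariski dense, and the values do not depend on the disc $D$. So the functions for varying $D$ glue to a meromorphic function $G_\theta$ on $U\times\cT'\times\cW$. By Lemma \ref{lem:nonvan}(a) it is non-zero on each component.

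The poles of $G_\theta$ come from zeros of the $C_\Theta$. So each polar divisor is stable under changing $P$, and under multiplying $\kappa$ and $\kappa'$ by the same character in the identity component of $\cW$.

\emph{Step 2: separating the variables.} By \eqref{eq:G} and density, the analogue of \eqref{eq:rankone} holds in the variables $t$ and $\kappa'$, for any two characters $\theta$. As before, we get
\[ G_\theta(P,t,\kappa')=\cL'(P,t)\,B_\theta(P,\kappa'), \]
with $\cL'$ and $B_\theta$ meromorphic, and $\cL'$ independent of $\theta$. Since $\cO(U)$ is factorial, we may arrange that along each prime divisor of $U$ the least order of $\cL'$ on a component of $U\times\cT'^{\mathrm{CM}}$ is zero.

No divisor coming from the variables $(P,\kappa')$ has the stability property of Step 1. So a polar divisor of $B_\theta$ is a zero of $\cL'$, on every component of $\cT'$. It then comes from $U$, contrary to our normalisation. Hence $B_\theta$ is analytic.

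A polar divisor of $\cL'$ is either a zero of $B_\theta$ or a pole of $G_\theta$. In the first case it comes from $U$. In the second case it comes from $V$, by the stability property. In particular, if $t\in\cT'^{\mathrm{CM}}$ and $G_\theta$ is regular at some $(P,t,\kappa')$, then $\cL'$ is regular at $(P,t)$.

\emph{Step 3: the period of $P$.} Let $P$ be nice, with $k_1\ge5$ and $k_2\ge4$. Write $j$ and $j'$ for the integer parts of $\kappa$ and $\kappa'$. By \eqref{eq:weights}, $\Pi_P$ interlaces the weight $(j,j',j+1-\ell)$ exactly when $(D)$ holds and
\begin{equation}\label{eq:jprime}
k_2-1\le j'\le k_1-1.
\end{equation}
Consider the pairs $(\theta,\kappa')$ which satisfy \eqref{eq:jprime} and $b(P,\theta\kappa')\ne0$.

Take a good $t_0=(Q_0,\kappa_0)\in\cT'^{\mathrm{CM}}$ such that $\sigma'_{t_0}$ has weights $(k_1,1)$. This is the case $j=\ell=k_1$ of $(D)$. It has $\ell\ge5$, and it is not central because $k_2\ge4$. Given any two pairs as above, we may twist $\kappa_0$ by a general character of finite order so that \eqref{eq:G} applies to both, and so that $L^*(\Pi_P\times\sigma'_{t_0})\ne0$. For both pairs we then have
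\[ \cL'(P,t_0)\,B_\theta(P,\kappa')=\Omega(Q_0)\,L^*(\Pi_P\times\sigma'_{t_0})\,b(P,\theta\kappa')\ne0. \]
So $B_\theta(P,\kappa')\ne0$, and the ratio $\Omega'(P)=b(P,\theta\kappa')/B_\theta(P,\kappa')$ depends only on $P$.

\emph{Step 4: interpolation.} Take $\sigma'=\usi$. Let $(P,Q,j)$ be nice critical, and let $\kappa=j+\chi$. By \eqref{eq:condD} there is an integer $j'$ satisfying \eqref{eq:jprime} and $d\le j-j'\le\ell-1-d$. Put $\kappa'=j'$. By Lemma \ref{lem:nonvan}(b), we can choose $\theta$ with $b(P,\theta\kappa')\ne0$, so ramified at $S_0\cup\{p\}$ that $(Q,\kappa'\kappa^{-1})$ is admissible. By \eqref{eq:G} and Step 3, $\cL'$ is regular at $(P,Q,\kappa)$, and
\[ \cL'(P,Q,\kappa)=\Omega'(P)\,\Omega(Q)\,L^*(\Pi_P\times\sigma_Q\otimes\kappa). \]
By Step 2, the poles of $\cL'$ on $U\times U'\times\cW$ come from $U$ or from $U'$. As in region $(A)$, we remove them by a factor $f(P)f'(Q)$ which is non-zero at all nice critical points. The theorem now follows from \eqref{eq:explicit} and Lemma \ref{lem:nonvan}(a).
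\end{proof}

\end{document}
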